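\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{notation}{Notation}

\newcommand{\R}{\mathcal{R}}
\newcommand{\Law}{\mathbb{L}}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rul}[1]{\stackrel{#1}{\mapsto}}
\newcommand{\sto}[1]{\xrightarrow{#1}}
\newcommand{\sfrom}[1]{\xleftarrow{#1}}
\newcommand{\sym}[1]{\mathtt{#1}}

\title{\textsf{\textbf{Quantitative Confluence without Linearity or Balance:\\
\Large Exact Criteria, Decidability, and Orthogonality}}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
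\maketitle

\section{INTRODUCTION}

Rewriting replaces the search for an equational proof by a directed computation, and confluence guarantees that nothing is lost in the exchange. Two classical theorems account for most confluence proofs. By the theorem of Knuth and Bendix \cite{KB,Huet}, a terminating system is confluent exactly when its critical pairs are joinable. By the theorem of Rosen \cite{Rosen}, an orthogonal system is confluent even if it does not terminate. The first theorem is a characterisation, and it makes confluence decidable for finite terminating systems.

When equalities are refined to distances \cite{Lawvere,MPP}, rewriting steps acquire weights and confluence asks for more: diverging computations must be joined at no greater cost than the cost of their divergence. Gavazzo and Di Florio \cite{GD22,GD23} developed this theory over quantales, for \emph{graded} systems in which each function symbol scales the distances in its arguments. Their main theorems are quantitative versions of the two results above. A terminating system with joinable critical pairs is confluent if it is \emph{left-linear} and \emph{balanced}, that is, if each variable has the same grade on both sides of each rule. An orthogonal system is confluent if it is balanced. In the non-expansive case, where nothing is scaled, they prove the first theorem for linear systems.

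These hypotheses exclude a rule as basic as $x^{-1}\cdot x\mapsto e$, and they are not necessary for confluence. Is there a critical pair theorem that applies to all systems and is again a characterisation? Is quantitative confluence of finite terminating systems decidable? How much duplication can an orthogonal system tolerate?

In this paper, we answer the first two questions and give a partial answer to the third. The answers depend on a phenomenon with no classical counterpart: quantitative confluence can be destroyed by adding to the signature a symbol that occurs in no rule. We call a system \emph{stably confluent} if this cannot happen.

\paragraph{Contributions}
\begin{enumerate}
\item We prove an exact critical pair theorem, over any commutative integral quantale and with no assumption of linearity or balance. A terminating system is stably confluent \emph{if and only if} its critical peaks and its \emph{probe peaks} are joinable (Theorem~\ref{thm:exact}). For reduced systems with real weights, the second condition becomes one inequality for each occurrence of a variable in a left-hand side (Theorem~\ref{thm:reduced}).
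\item We show that stability cannot be removed from this statement. For finite terminating systems with rational weights and grades, stable confluence is decidable (Theorem~\ref{thm:dec}), whereas confluence over a fixed signature is $\Pi^0_1$-complete (Theorem~\ref{thm:undec}). One rule that is non-linear, or that amplifies distances, suffices for undecidability.
\item We prove confluence of orthogonal systems whose rules may amplify distances, provided that the amplification can be undone at no cost (Theorem~\ref{thm:orth}). For finite non-expansive systems, and under a mild side condition, this is exactly what is needed to stay confluent when a distance between new constants is added (Theorem~\ref{thm:orthexact}).
\end{enumerate}

\paragraph{Structure of the Paper}
Section~\ref{sec:examples} presents the issues on small examples, and Section~\ref{sec:prelim} fixes the definitions. Section~\ref{sec:exact} proves the exact criterion, and Section~\ref{sec:decide} deals with decidability. Section~\ref{sec:orth} turns to orthogonal systems. Earlier work is discussed in Section~\ref{sec:conclusion}.

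\section{BEYOND LINEARITY AND BALANCE: THREE EXAMPLES}
\label{sec:examples}

In this section weights are real numbers. They add up along reductions and, unless we say otherwise, contexts leave them unchanged. The confluence claims are justified in Section~\ref{sec:exact}.

\paragraph{Non-Linearity Can Be Harmless}
Consider the rules $x^{-1}\cdot x\rul{0}e$ and $a\rul{1}b$. The term $a^{-1}\cdot a$ reduces to $e$ at cost $0$ and to $b^{-1}\cdot a$ at cost $1$. To join the results, we pay $1$ for the remaining copy of $a$ and then cancel. The join costs exactly as much as the divergence. What matters is therefore a comparison between one occurrence of a variable and all its other occurrences, on both sides of the rule.

\paragraph{Duplication Can Be Harmless}
The system
\[
\R_1:\qquad \sym F(x)\rul{1}\sym G(x,x)\qquad \sym F(x)\rul{1}c\qquad \sym G(x,y)\rul{1}c
\]
fails that comparison. Suppose that $u$ reduces to $v$ at cost $\lambda$. The divergence from $\sym F(u)$ to $\sym G(u,u)$ and $\sym F(v)$ costs $1+\lambda$, while joining in $\sym G(v,v)$ costs $1+2\lambda$. But we can also join in $c$ at cost $2$, which is good enough when $\lambda\ge1$. So $\R_1$ is confluent, although it ceases to be so in the presence of a symbol that halves distances.

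\paragraph{The Signature Matters}
Over the signature $\{a,b,\sym F,\sym G\}$, consider
\[
\R_2:\qquad a\rul{1}b\qquad \sym F(x)\rul{0}\sym G(x,x)\qquad \sym G(f(x_1,\dots,x_n),y)\rul{0}b,
\]
where $f$ ranges over the four symbols. This system is confluent, because $\sym G(u,u)$ reduces to $b$ at no cost whenever $u$ is not a variable. Now add a unary symbol $h$ and no rule. The term $\sym F(h(a))$ reduces to $\sym G(h(a),h(a))$ and to $\sym F(h(b))$ at total cost $1$, and joining these terms costs $2$.

The last example suggests both of our main constructions. A fresh symbol hides its argument from the rules, so it can stand for an arbitrary context. Without such a symbol, the rules can inspect the context, and can even use it as the clock of a machine.

\section{PRELIMINARIES: GRADED SYSTEMS, PEAKS, AND VALLEYS}
\label{sec:prelim}

We use the standard vocabulary of term rewriting \cite{Terese} and recall the framework of \cite{GD22}.

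\paragraph{Quantales and Grades}
We fix a quantale $(\Omega,\preceq,\otimes,\kk)$, that is, a complete lattice with a monoid structure such that $\otimes$ distributes over all joins. We assume that $\otimes$ is commutative, that $\kk$ is the top element, and that $\kk\neq\bot$. A \emph{grade} is a map $\Omega\to\Omega$ that preserves $\kk$, $\otimes$, and non-empty joins. Grades are ordered and tensored pointwise. We fix a set $\Phi$ of grades that is closed under composition and contains the identity $\one$ and the constant map $\kk^\star$ with value $\kk$.

The main example is the Lawvere quantale $\Law=([0,\infty],\ge,+,0)$, where joins are infima and $\eps\preceq\delta$ means $\eps\ge\delta$. On $\Law$, rules always have finite weights and grades are multiplications by finite constants, which we identify with those constants. The symbol $\le$ always denotes the numerical order.

\paragraph{Graded Systems}
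A \emph{graded signature} $\Sigma$ assigns a grade in $\Phi$ to each argument of each function symbol. It is \emph{non-expansive} if all these grades are $\one$. The grade $\partial_p(t)$ of a position $p$ in a term $t$ is the composite of the grades along the path from the root to $p$. The grade $\partial_C$ of a context is that of its hole. For a variable $x$, we put $\partial_x(t)=\bigotimes\{\partial_p(t)\mid t|_p=x\}$, the empty tensor being $\kk^\star$.

\begin{definition}
A \emph{system} $\R$ over $\Sigma$ is a set of rules $l\mapsto r$, each with a weight $\eps\in\Omega$, written $l\rul{\eps}r$. As usual, $l$ is not a variable and contains all variables of $r$. A \emph{step} $C[l\sigma]\to C[r\sigma]$ has weight $\partial_C(\eps)$. A rule is \emph{balanced} if $\partial_x(l)=\partial_x(r)$ for all $x$.
\end{definition}

Termination, normal forms, and orthogonality refer to the underlying unweighted system.\footnote{A rule listed with several weights is given their join. This does not change the induced $\Omega$-valued relation on terms, and neither do the structural rules of \cite{GD22}, including the Archimedean one. Unlike \cite{GD22}, we count steps of weight $\bot$ as steps, since a context of grade $\kk^\star$ gives them weight $\kk$. Comparisons with \cite{GD22} are understood under this convention, which makes no difference on $\Law$.}

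\paragraph{Confluence}
The weight of a reduction, or of a conversion, is the tensor of the weights of its steps. A \emph{peak} is a conversion $s_1\leftarrow^*t\to^*s_2$, and it is \emph{local} if each side is a single step. A \emph{valley} is a conversion $s_1\to^*w\leftarrow^*s_2$. We write $V(s_1,s_2)$ for the join of the weights of all valleys between $s_1$ and $s_2$.

\begin{definition}
A system is \emph{(locally) confluent} if every (local) peak with ends $s_1,s_2$ has weight $\preceq V(s_1,s_2)$. A peak is \emph{joinable} if it satisfies this inequality and there is at least one valley between its ends. A system is \emph{stably confluent} if it is confluent over every signature that contains $\Sigma$ and has grades in $\Phi$.
\end{definition}

By distributivity, this is the notion of confluence of \cite{GD22}. On $\Law$ all peaks have finite weight, so the inequality already implies that a valley exists.

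\begin{lemma}\label{lem:closure}
Joinability of peaks is preserved by substitutions and contexts.
\end{lemma}
\begin{proof}
Substitutions preserve steps and their weights. A context $C$ applies $\partial_C$ to the weight of the peak and of each valley, because $\partial_C$ preserves $\otimes$ and $\kk$. The inequality survives because $\partial_C$ preserves non-empty joins.
\end{proof}

We also need the quantitative Newman's Lemma of \cite{GD22}, and include a short proof.

\begin{lemma}\label{lem:newman}
A terminating and locally confluent system is confluent.
\end{lemma}
\begin{proof}
We show that every conversion between $s_1$ and $s_2$ has weight $\preceq V(s_1,s_2)$. We use induction on the multiset of its terms, ordered by the multiset extension of $\to^+$. A conversion that contains no local peak is a valley. Otherwise, pick a local peak in it. By local confluence and distributivity, the weight of the conversion is below the join of the weights of the conversions obtained by replacing that peak with a valley. Each of these has a smaller multiset.
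\end{proof}

\section{TERMINATING SYSTEMS: AN EXACT CRITICAL PAIR THEOREM}
\label{sec:exact}

\subsection{Confluence and Variable Peaks, Part I: Tame Rules}

A \emph{critical peak} is the local peak that arises from a most general overlap of two rules, so that its ends form a critical pair. In traditional rewriting these are the only local peaks that need attention. Here there is a second kind.

\begin{definition}
Let $l\rul{\eps}r$ be a rule with $l|_p=x$, let $\sigma$ be a substitution, and let $\sigma(x)\sto{\eta}v$ be a step. These data determine the \emph{variable peak}
\[
r\sigma\ \sfrom{\ \eps\ }\ l\sigma\ \sto{\partial_p(l)(\eta)}\ l\sigma[v]_p .
\]
\end{definition}

\begin{lemma}\label{lem:cases}
If all critical peaks and all variable peaks are joinable, then every local peak is joinable.
\end{lemma}
\begin{proof}
We follow the case analysis of Huet \cite{Huet}. If the two redexes are at parallel positions, neither step changes the path to the other. The steps then commute and keep their weights. If the two steps coincide, the empty valley has weight $\kk$. Otherwise one redex lies at or below the other, $l\sigma$ say. If it lies at a non-variable position of $l$, the peak is an instance of a critical peak in a context. If not, it is a variable peak in a context. In both cases Lemma~\ref{lem:closure} applies.
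\end{proof}

Every variable peak has a \emph{standard valley}. On the left, we reduce $\sigma(x)$ to $v$ at every occurrence of $x$ in $r$. On the right, we do so at the remaining occurrences of $x$ in $l$, and then apply the rule. This valley has weight $\eps\otimes\kappa_p(\eta)$, where
\[
\kappa_p\;=\;\partial_x(r)\otimes\bigotimes\{\partial_q(l)\mid l|_q=x,\ q\neq p\}.
\]

\begin{definition}
A rule $l\mapsto r$ is \emph{tame} if $\partial_p(l)\preceq\kappa_p$ for every variable position $p$ of $l$.
\end{definition}

The standard valley shows that all variable peaks of a tame rule are joinable. Left-linear balanced rules are tame, and so are linear rules over a non-expansive signature. On $\Law$, tameness says that each occurrence of $x$ in $l$ weighs at least as much as all other occurrences of $x$ in $l$ and $r$ together. So, over a non-expansive signature, a rule is tame on $\Law$ exactly when each of its variables occurs
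\begin{center}
once in $l$ and at most once in $r$,\quad or\quad twice in $l$ and not in $r$.
\end{center}

\begin{example}
The system $\R_2$ terminates, and both ends of each of its critical peaks reduce to $b$ with weight $0$. Only the rule for $\sym F$ is not tame. Its variable peaks have ends $\sym G(u,u)$ and $\sym F(v)$ with $u\to v$. Neither $u$ nor $v$ is a variable, so both ends reduce to $b$ with weight $0$. By Lemmas~\ref{lem:cases} and~\ref{lem:newman}, $\R_2$ is confluent. We saw in Section~\ref{sec:examples} that it is not stably confluent.
\end{example}

\subsection{Confluence and Variable Peaks, Part II: Probes}

A rule that is not tame has infinitely many variable peaks, one for each step of the system. We now isolate the most general ones.

\begin{definition}
A \emph{probe} is a unary symbol that occurs in no rule. Let $\Sigma^+$ extend $\Sigma$ with a fresh probe $h_\phi$ of grade $\phi$, for each $\phi\in\Phi$. Let $l\rul{\eps}r$ and $l'\rul{\delta}r'$ be rules, possibly the same, renamed apart. Let $l|_p=x$ and $\sigma=\{x\mapsto h_\phi(l')\}$. The associated \emph{probe peak} is the following variable peak over $\Sigma^+$:
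\[
r\sigma\ \sfrom{\ \eps\ }\ l\sigma\ \sto{\partial_p(l)(\phi(\delta))}\ l\sigma[h_\phi(r')]_p .
\]
\end{definition}

A finite system has finitely many probe peaks for each grade $\phi$.

\begin{lemma}\label{lem:transfer}
If all probe peaks are joinable, then so are all variable peaks over every extension of $\Sigma$.
\end{lemma}
\begin{proof}
Consider a variable peak given by $l\mapsto r$, $p$, $x$, $\sigma$, and the step $\sigma(x)=C[l'\tau]\to C[r'\tau]$. We may assume that the two rules share no variable. Put $\phi=\partial_C$, which belongs to $\Phi$. Define a map $\theta$ on terms over $\Sigma\cup\{h_\phi\}$ by
\[
\theta(f(t_1,\dots,t_n))=f(\theta(t_1),\dots,\theta(t_n))\quad(f\in\Sigma),
\qquad
\theta(h_\phi(t))=C[\theta(t)].
\]
On variables, let $\theta$ agree with $\sigma$ on those of $l$ and with $\tau$ on those of $l'$, and let it fix the others.

The context $C$ has a single hole, of grade $\phi$. Hence $\theta$ maps every one-hole context to a one-hole context of the same grade. No rule contains $h_\phi$, so $\theta$ maps the instances of a rule to instances of that rule. Thus $\theta$ maps steps to steps of the same weight. It sends the probe peak for $l\mapsto r$, $p$, $l'\mapsto r'$, and $\phi$ to the given peak. Every valley for that probe peak consists of terms over $\Sigma\cup\{h_\phi\}$, and so is sent to a valley of the same weight for the given peak.
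\end{proof}

\begin{theorem}[Exact Critical Pair Theorem]\label{thm:exact}
For every system $\R$, the following are equivalent.
\begin{enumerate}
\item All critical peaks and all probe peaks of $\R$ are joinable.
\item $\R$ is locally confluent over every extension of its signature.
\end{enumerate}
If $\R$ terminates, they are also equivalent to:
\begin{enumerate}
\item[3.] $\R$ is stably confluent.
\end{enumerate}
\end{theorem}
\begin{proof}
Lemmas~\ref{lem:cases} and~\ref{lem:transfer} show that (1) implies (2). Assume (2), and consider a local peak over $\Sigma^+$ with ends $s_1,s_2$. It satisfies the required inequality, and it remains to find a valley. Under the probe $h_{\kk^\star}$ the peak has weight $\kk\neq\bot$, so there is a valley between $h_{\kk^\star}(s_1)$ and $h_{\kk^\star}(s_2)$. All its steps are below the root, which gives a valley between $s_1$ and $s_2$. This proves (1).

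Clearly (3) implies (2). For the converse, Lemma~\ref{lem:newman} applies once we know that $\R$ terminates over every extension of $\Sigma$. This follows from a theorem of Middeldorp \cite{Mid}: the disjoint union of two terminating systems terminates if one of them has neither collapsing nor duplicating rules. Take for the latter the empty system over the new symbols.
\end{proof}

\begin{corollary}\label{cor:tame}
A terminating system with tame rules and joinable critical peaks is stably confluent.
\end{corollary}

This corollary already contains the critical pair theorems of \cite{GD22} for terminating systems, both linear and graded. The next two examples lie outside their scope.

\begin{example}[Groups]
Take the ten-rule convergent system for groups of Knuth and Bendix \cite{KB}, with weight $0$ and over a non-expansive signature. Six of its rules are linear. The other four are
\[
x^{-1}\cdot x\mapsto e,\qquad x\cdot x^{-1}\mapsto e,\qquad x^{-1}\cdot(x\cdot y)\mapsto y,\qquad x\cdot(x^{-1}\cdot y)\mapsto y,
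\]
and they are tame. Add a set of generators, with a rule $a\rul{1}e$ for each generator $a$. This preserves termination and creates no critical peak, so the resulting system is confluent. The least weight of a conversion from a word to $e$ is its conjugation-invariant word norm in the free group. By confluence, that weight is attained by a reduction, which deletes letters and never inserts any. This is the description of the norm by cancellations given in \cite{BGKM}.
\end{example}

\begin{example}
The only critical peak of $\R_1$ has weight $2$ and a valley of weight $1$. The only rule that is not tame is $\sym F(x)\mapsto\sym G(x,x)$. Its probe peaks of grade $\lambda$ have weight $1+\lambda$, and their best valley has weight $\min(2,1+2\lambda)$. They are joinable exactly when $\lambda=0$ or $\lambda\ge1$. So $\R_1$ is stably confluent for $\Phi=\mathbb N$, but not for $\Phi=\mathbb Q_{\ge0}$.
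\end{example}

\subsection{Confluence and Variable Peaks, Part III: Reduced Systems}

The system $\R_1$ avoids the standard valley by reducing a right-hand side further. A system is \emph{reduced} if every right-hand side is a normal form and the only step from each left-hand side is the application of its own rule at the root. Such systems have no alternative to the standard valley.

\begin{lemma}\label{lem:reduced}
In a reduced system, every valley for a probe peak has the weight of the standard valley.
\end{lemma}
\begin{proof}
Consider a term obtained from $l$ or $r$ by replacing each occurrence of $x$ with $h_\phi(l')$ or $h_\phi(r')$. A step below a probe must turn one $l'$ into $r'$. Any other step becomes a step from $l$ or $r$ when the probes, with their arguments, are replaced by $x$. So it is the application of $l\mapsto r$ at the root, and this requires all occurrences of $x$ in $l$ to carry the same term.

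Hence all terms of a valley have the form just described, and those on its left side are built on $r$. Since $l\ne r$, the right side must apply the rule. Position $p$ carries the normal form $h_\phi(r')$, so every other occurrence of $x$ in $l$ must be reduced first. The result is the normal form $r\{x\mapsto h_\phi(r')\}$. To reach it, the left side reduces every occurrence of $x$ in $r$ once. These are the steps of the standard valley, in some order.
\end{proof}

\begin{theorem}\label{thm:reduced}
Let $\R$ be a terminating reduced system on $\Law$. Assume that some rule has positive weight and that the signature contains a probe of positive grade. Then $\R$ is confluent if and only if its critical peaks are joinable and all its rules are tame.
\end{theorem}
\begin{proof}
One direction is Corollary~\ref{cor:tame}. For the other, assume that $\R$ is confluent, so that all its local peaks are joinable. Use the given probe, of grade $\lambda>0$, and an inner rule of weight $\delta>0$ to form a probe peak for $l\rul{\eps}r$ and $p$. By Lemma~\ref{lem:reduced},
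$\eps+\kappa_p\lambda\delta\le\eps+\partial_p(l)\lambda\delta$. Thus $\kappa_p\le\partial_p(l)$, which is tameness on $\Law$.
\end{proof}

\section{DECIDING CONFLUENCE: THE ROLE OF THE SIGNATURE}
\label{sec:decide}

In this section, systems are on $\Law$, have finitely many symbols and rules, and have rational weights and grades.

\subsection{Stable Confluence}

\begin{theorem}\label{thm:dec}
Let $\Phi$ be $\{0,1\}$, $\mathbb N$, or $\mathbb Q_{\ge0}$. Then stable confluence of terminating systems is decidable.
\end{theorem}
\begin{proof}
We check condition (1) of Theorem~\ref{thm:exact}. By termination and finite branching, there are finitely many valleys between two given terms, and they can be listed. This settles the critical peaks.

Apart from the grade $\lambda$ of the probe, there are finitely many probe peaks. Fix one. Its valleys, as sequences of steps, do not depend on $\lambda$. No reduct contains nested probes, since a step below a probe creates no probe and any other step leaves the arguments of probes intact. So the peak has weight $\eps+\gamma\lambda$ and its valleys have weights $\alpha_j+\beta_j\lambda$, for $1\le j\le m$, with computable rational coefficients. The peak fails to be joinable exactly when $\lambda$ lies in
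\[
I=\{\lambda\ge0\mid \alpha_j+\beta_j\lambda>\eps+\gamma\lambda\text{ for all }j\}.
\]
This is an interval whose endpoints are computable, and rational or infinite. So we can decide whether it meets $\Phi$.
\end{proof}

\begin{corollary}\label{cor:spare}
Confluence is decidable for terminating systems whose signature is non-expansive and contains a probe.
\end{corollary}
\begin{proof}
Take $\Phi=\{0,1\}$. Probe peaks of grade $0$ are joined by their standard valley. Those of grade $1$ are, up to the name of the probe, peaks over the given signature. By Theorem~\ref{thm:exact}, confluence and stable confluence therefore coincide.
\end{proof}

\subsection{Confluence over a Fixed Signature}

One would like to drop the probe from Corollary~\ref{cor:spare} and obtain the Knuth--Bendix theorem in its original form. We show that this is impossible.

A \emph{two-counter machine} has finitely many states, including an initial state $q_0$ and a halting state $q_h$. Every state $q\ne q_h$ has one instruction. It either increments a counter and moves to a state $q'$, or tests a counter. A test moves to $q'$ if the counter is zero, and otherwise decrements it and moves to $q''$. Deciding whether a machine halts when started with empty counters is $\Sigma^0_1$-complete \cite{Minsky}.

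Given a machine $M$, take constants $\sym a$ and $\sym 0$, a unary symbol $\sym s$, a symbol $\sym F$, and a symbol of arity four for each state. The arguments of a state are a clock, the two counters, and a store. The system $\R_M$ has the rule $\sym a\rul{1}\sym 0$, and all its other rules have weight $0$. For $q\ne q_h$, an instruction on the first counter gives the rules
\begin{align*}
q(\sym s(x),y,z,w)&\mapsto q'(x,\sym s(y),z,w) &&\text{(increment), or}\\
q(\sym s(x),\sym 0,z,w)\mapsto q'(x,\sym 0,z,w),\qquad
q(\sym s(x),\sym s(y),z,w)&\mapsto q''(x,y,z,w) &&\text{(test).}
\end{align*}
The second counter is treated symmetrically. For $q\neq q_h$ and every symbol $f\neq\sym s$ there is a \emph{timeout} rule
\[
q(f(x_1,\dots,x_n),y,z,w)\mapsto\sym 0 .
\]
Finally, there is a single \emph{start} rule, which can be any one of
\[
\text{(a) }\ \sym F(x)\mapsto q_0(x,\sym 0,\sym 0,x),\qquad
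\text{(b) }\ \sym F(x,x)\mapsto q_0(x,\sym 0,\sym 0,\sym 0),\qquad
\text{(c) }\ \sym F(x)\mapsto q_0(x,\sym 0,\sym 0,\sym 0).
\]
All grades are $1$, except that in case (c) the argument of $\sym F$ has grade $\frac12$. In each case, all rules but the start rule are linear and tame.

\begin{lemma}\label{lem:RMbasic}
$\R_M$ terminates and its critical peaks are joinable.
\end{lemma}
\begin{proof}
Interpret the symbols in $\mathbb N$ by
\[
[\sym 0]=0,\qquad[\sym a]=1,\qquad[\sym s](x)=x+1,\qquad[q](x,y,z,w)=2x+y+z+w+1,
\]
and by $[\sym F](x)=3x+2$ or $[\sym F](x,y)=3x+y+2$. These maps are strictly monotone, and every rule strictly decreases the interpretation. So $\R_M$ terminates.

There are no overlaps at the root, and no left-hand side has root $\sym s$ or $\sym 0$. So the only overlaps are at the clock of a timeout rule. One end of such a peak is $\sym 0$. The clock of the other end is an instance of a right-hand side, whose root is $\sym 0$ or a state. A timeout reduces this end to $\sym 0$ with weight $0$.
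\end{proof}

\begin{lemma}\label{lem:RM}
$\R_M$ is confluent if and only if $M$ does not halt.
\end{lemma}
\begin{proof}
Suppose that $M$ does not halt. By Lemmas~\ref{lem:newman}, \ref{lem:cases}, and~\ref{lem:RMbasic}, it suffices to join the variable peaks of the start rule. Let $u\sto{\eta}v$ be the inner step of such a peak. Since $u$ is reducible, it has the form $\sym s^n(f(\dots))$ with $f\neq\sym s$. The same holds for $v$, because every right-hand side has root $\sym 0$ or a state. Started with either term as its clock, the system simulates $n$ steps of $M$ without reaching $q_h$, and then times out. So $q_0(u,\sym 0,\sym 0,w)$ and $q_0(v,\sym 0,\sym 0,w)$ reduce to $\sym 0$ with weight $0$, for every $w$. In cases (a) and (c) this gives a valley of weight $0$. In case (b) we first reduce the other copy of $u$ to $v$. The resulting valley has weight $\eta$, which is the weight of the peak.

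Suppose now that $M$ halts after $n$ steps. Consider the variable peak of the start rule with inner step $u=\sym s^n(\sym a)\to\sym s^n(\sym 0)=v$. Its weight is $1$ in cases (a) and (b), and $\frac12$ in case (c). The clock lasts until $q_h$ is reached, so no timeout applies to any reduct of either end. Every reduct of the left end therefore has a state at its root, and an occurrence of $\sym a$ can only disappear through the rule $\sym a\rul1\sym 0$. The right side of a valley must thus use the start rule, after which it contains no $\sym a$.

In case (a), the left side has to remove two occurrences of $\sym a$, at cost $2$. In case (b), each side has to remove one, at total cost $2$. In case (c), the left side has to remove one, at cost $1$. In each case the peak is not joinable.
\end{proof}

\begin{theorem}\label{thm:undec}
Confluence of terminating systems on $\Law$ is $\Pi^0_1$-complete. It remains so for systems with weights in $\{0,1\}$ and joinable critical peaks in which all rules but one are linear and tame. The exceptional rule can be required to be
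\begin{enumerate}
\item[(a)] left-linear, over a non-expansive signature; or
\item[(b)] right-linear, over a non-expansive signature; or
\item[(c)] linear, over a signature with a single grade other than $1$.
\end{enumerate}
\end{theorem}
\begin{proof}
Hardness follows from Lemmas~\ref{lem:RMbasic} and~\ref{lem:RM}. By Lemma~\ref{lem:newman}, a terminating system fails to be confluent exactly when some local peak is not joinable. Local peaks can be enumerated, and joinability of each is decidable.
\end{proof}

So no decidable condition on the rules can replace linearity and balance in a criterion that is both necessary and sufficient for confluence over a fixed signature.

\section{BEYOND TERMINATION: ORTHOGONAL SYSTEMS}
\label{sec:orth}

We return to an arbitrary quantale. Orthogonality cannot simply take the place of termination in Theorem~\ref{thm:exact}.

\begin{example}
Consider the orthogonal non-expansive system on $\Law$ with rules
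\[
\sym F(x)\rul{0}\sym G(x,x),\qquad a\rul{1}a',\qquad a'\rul{1}a.
\]
Its probe peaks are joinable: an inner step of positive weight can be undone at the same cost, and otherwise the standard valley works. Yet $\sym F(a)$ reduces to $\sym G(a,a)$ and $\sym G(a',a')$ at total cost $1$, and every valley between these terms costs at least $2$.
\end{example}

We shall instead require that amplification can be undone at no cost.

\subsection{Residuals and Erasable Occurrences}

We recall the facts about residuals in orthogonal systems that we need \cite{HL,Terese}. A set $U$ of redexes of a term can be contracted simultaneously, in a \emph{multistep} that we also call $U$. A \emph{multireduction} is a finite sequence of multisteps, and ordinary reductions are special cases. If $W$ is a set of redexes in the source of a multireduction $\rho$, then $W/\rho$ is the set of its residuals in the target.

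Let $\pi$ and $\rho$ be multireductions with the same source. The \emph{projection} $\pi/\rho$ starts at the target of $\rho$. It has as many multisteps as $\pi$, and only uses rules that $\pi$ uses. It satisfies
\[
\pi/(\rho\rho')=(\pi/\rho)/\rho',\qquad(\pi\pi')/\rho=(\pi/\rho)\,\bigl(\pi'/(\rho/\pi)\bigr).
\]
The multireductions $\pi\,(\rho/\pi)$ and $\rho\,(\pi/\rho)$ have the same target, which we denote by $J(\pi,\rho)$. They also give the same residuals to redexes and the same descendants to variable occurrences.

\begin{notation}
We write $|\pi|$ for the weight of a reduction $\pi$. For a set $W$ of redexes in a term, $|W|$ is the tensor of the weights of the corresponding steps. Contracting these redexes from the inside out realises the multistep $W$ by a reduction of weight $|W|$.
\end{notation}

A multireduction is \emph{free} if all the rules it uses have weight $\kk$. It can then be realised with weight $\kk$ in every context, and its projections are free. A set of redexes, or of variable occurrences, is \emph{erasable} if some free reduction leaves it with no residual, respectively no descendant.

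If $\xi$ erases $E$, then $\xi/\rho$ erases $E/\rho$. So erasability is preserved under taking residuals and descendants. It follows that finite unions of erasable sets are erasable, since they can be erased one after the other.

\begin{definition}\label{def:evtame}
A rule $l\mapsto r$ of an orthogonal system is \emph{eventually tame} if there are a free reduction $r\to^*r'$ and an erasable set $E$ of variable occurrences in $r'$ such that, for every variable $x$ of $l$,
\[
\partial_x(l)\preceq\bigotimes\{\partial_p(r')\mid r'|_p=x,\ p\notin E\}.
\]
\end{definition}

Tame rules, and in particular balanced ones, satisfy this with $r'=r$ and $E=\emptyset$.

\begin{example}
On $\Law$, consider the non-expansive combinators $\sym K\cdot x\cdot y\rul0x$ and $\sym D\cdot x\rul{\eps}\sym K\cdot x\cdot(x\cdot x)$. The second rule is eventually tame, because two of the three copies of $x$ are erasable. If $\sym F$ has grade $1$ and $\sym G$ has grade $2$, the rules $\sym F(x)\rul0\sym G(x)$ and $\sym G(x)\rul0\sym F(x)$ are eventually tame too, although the first one doubles distances.
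\end{example}

\subsection{Confluence}

In this subsection, $\R$ is orthogonal and all its rules are eventually tame. Say that a set of redexes is \emph{$\omega$-affordable} if it can be written as $K\cup E$ with $\omega\preceq|K|$ and $E$ erasable. Residuals may be more expensive than the redexes they come from. The next lemma shows that free steps can always repair this.

\begin{lemma}\label{lem:repair}
Let $W$ be a set of redexes in $t$, and let $\rho$ be a multireduction from $t$. Then there is a free multireduction $\zeta$ from the target of $\rho$ such that $W/(\rho\zeta)$ is $|W|$-affordable.
\end{lemma}
\begin{proof}
Suppose first that $\rho$ is a single multistep $U$. We argue by induction on $t$, the case of a variable being trivial.

If $U$ does not contain the root, apply the induction hypothesis to each argument of $t$, and perform the resulting free steps in those arguments. Let $K$ be the union of the sets $K$ obtained in the arguments, together with the root if it belongs to $W$. By orthogonality the root then remains a redex, with the same weight. Since grades are monotone and preserve $\otimes$, we have $|W|\preceq|K|$. The other residuals form a finite union of erasable sets.

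If $U$ contains the root, write $t=l\sigma$ for the rule $l\mapsto r$ used there. By orthogonality, all other redexes of $t$ lie inside the terms $\sigma(x)$. Let $W_x$ and $U_x$ be the parts of $W$ and $U$ inside $\sigma(x)$. The target of $U$ is $r\sigma'$, where $\sigma'(x)$ is the target of $U_x$. The induction hypothesis gives free multireductions $\zeta_x$ from $\sigma'(x)$ to terms $\sigma''(x)$ such that
\[
W_x/(U_x\zeta_x)=K_x\cup E_x,\qquad |W_x|\preceq|K_x|,\qquad E_x\text{ erasable}.
\]
Take $r'$ and $E$ from Definition~\ref{def:evtame}, and let $\zeta$ be the free multireduction $r\sigma'\to^*r\sigma''\to^*r'\sigma''$. The residuals of $W$ in $r'\sigma''$ consist of one copy of $K_x\cup E_x$ below each occurrence of each variable $x$ in $r'$. Let $K$ consist of the copies of the sets $K_x$ below the occurrences outside $E$. The remaining residuals are copies of some $E_x$ or lie below $E$, so they are erasable. Since $\kk$ is the top element, we may discard the weight of the root, and obtain
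\[
|W|\;\preceq\;\bigotimes_x\partial_x(l)(|W_x|)\;\preceq\;\bigotimes_x\partial_x(l)(|K_x|)\;\preceq\;\bigotimes_x\ \bigotimes_{r'|_p=x,\ p\notin E}\partial_p(r')(|K_x|)\;=\;|K|.
\]

For the general case, we argue by induction on the number of multisteps in $\rho$, simultaneously for all $t$ and $W$. The empty case is trivial, so let $\rho=U\rho'$. The first part gives a free $\zeta_1$ such that $W/(U\zeta_1)=K_1\cup E_1$, with $|W|\preceq|K_1|$ and $E_1$ erasable. The projection $\rho'/\zeta_1$ has fewer multisteps than $\rho$. So there is a free $\zeta_2$ such that $K_1/((\rho'/\zeta_1)\zeta_2)$ is $|K_1|$-affordable. Put $\zeta=(\zeta_1/\rho')\,\zeta_2$, which is free. Then
\[
W/(\rho\zeta)=W/\bigl(U\zeta_1(\rho'/\zeta_1)\zeta_2\bigr)=(K_1\cup E_1)/\bigl((\rho'/\zeta_1)\zeta_2\bigr).
\]
The residuals of $E_1$ are erasable, so this set is $|W|$-affordable.
\end{proof}

The repairs for the two sides of a peak need not agree. What allows us to reconcile them is that each stays within free reach of the usual common reduct.

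\begin{lemma}\label{lem:side}
Let $\pi$ be a reduction and $\rho$ a multireduction with the same source. Then there is a reduction of weight $\succeq|\pi|$ from the target of $\rho$ to a free reduct of $J(\pi,\rho)$.
\end{lemma}
\begin{proof}
We argue by induction on the length of $\pi$, simultaneously for all $\rho$. If $\pi$ is empty, then $J(\pi,\rho)$ is the target of $\rho$. So let $\pi=v\,\pi'$, where $v$ is a single redex. Lemma~\ref{lem:repair} gives a free $\zeta$ such that $v/(\rho\zeta)=K\cup E$, where $|v|\preceq|K|$ and $E$ is erased by a free reduction $\xi$.

From the target of $\rho$, perform $\zeta$, then $K$, then $\xi/K$. This gives a reduction of weight $|K|\succeq|v|$ to the term $w=J(K,\xi)$. Since $E/\xi=\emptyset$, we have $K/\xi=v/(\rho\zeta\xi)$, and hence $w=J(v,\rho\zeta\xi)$. In other words, $w$ is the target of
\[
(\rho\zeta\xi)/v=(\rho/v)\,\chi,\qquad\text{where }\chi=(\zeta\xi)/(v/\rho)\text{ is free}.
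\]
Apply the induction hypothesis to $\pi'$ and $(\rho/v)\chi$. It gives a reduction of weight $\succeq|\pi'|$ from $w$ to a free reduct of $J(\pi',(\rho/v)\chi)$. The latter term is reached from $J(\pi',\rho/v)=J(\pi,\rho)$ by a projection of $\chi$, and so is itself a free reduct of $J(\pi,\rho)$.
\end{proof}

\begin{theorem}\label{thm:orth}
An orthogonal system whose rules are eventually tame is stably confluent. More precisely, if $t\to^*s_1$ has weight $\eps_1$ and $t\to^*s_2$ has weight $\eps_2$, then there are reductions $s_1\to^*w$ of weight $\succeq\eps_2$ and $s_2\to^*w$ of weight $\succeq\eps_1$.
\end{theorem}
\begin{proof}
Call the given reductions $\pi$ and $\rho$, and apply Lemma~\ref{lem:side} in both directions. We obtain reductions of the required weights from $s_1$ and $s_2$ to two free reducts of $J(\pi,\rho)$. Projecting the two free reductions over each other joins these reducts with weight $\kk$. The hypotheses are unaffected by an extension of the signature.
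\end{proof}

\subsection{Exactness and Its Limits}

A system whose rules all have weight $0$ tolerates any duplication, because there is no distance to amplify. To test a system, we therefore add one. For fresh constants $a$ and $b$, let $\R_\delta$ be $\R$ together with the rule $a\rul{\delta}b$.

\begin{theorem}\label{thm:orthexact}
Let $\R$ be a finite orthogonal system on $\Law$ over a non-expansive signature. Assume that $r\not\to^*l$ for every duplicating rule $l\mapsto r$ of positive weight. The following are equivalent.
\begin{enumerate}
\item $\R_\delta$ is confluent for every $\delta>0$.
\item For every rule $l\mapsto r$ and variable $x$, the occurrences of $x$ in $r$, with at most one exception, form an erasable set.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (2). Finite unions of erasable sets are erasable, so every rule of $\R_\delta$ is eventually tame with $r'=r$. Theorem~\ref{thm:orth} gives (1).

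Assume (1), and choose $\delta>0$ smaller than every positive weight in $\R$. Let $x$ occur at least twice in the right-hand side of $l\rul{\eps}r$. Write $l[c]$ and $r[c]$ for the result of substituting $c$ for $x$. The peak $r[a]\leftarrow l[a]\to l[b]$ has weight $\eps+\delta$. The weight of a valley is a sum of numbers taken from a fixed finite set, so the infimum of these weights is attained. Hence some valley between $r[a]$ and $l[b]$ has weight at most $\eps+\delta$.

We claim that $r[a]$ has a reduction of weight at most $\delta$ to a term without $a$. By orthogonality, the only step from $l[b]$ is $l[b]\sto{\eps}r[b]$. So if the right side of the valley is not empty, the left side is such a reduction. If it is empty, then $r[a]\to^*l[b]$. Replacing $a$ and $b$ by $x$ gives $r\to^*l$, so $\eps=0$, and the claim holds again.

By the choice of $\delta$, this reduction consists of free steps and at most one step $a\to b$. That step contracts a descendant of a single occurrence of $x$ in $r$. The other occurrences have no descendant in the final term, since it contains no $a$. Replacing $a$ and $b$ by $x$, we obtain a free reduction from $r$ that erases them.
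\end{proof}

The side condition holds, in particular, when all duplicating rules have weight $0$, as in combinatory logic. Erasability is not a decidable property, but this is unavoidable.

\begin{proposition}
Confluence is undecidable for finite orthogonal non-expansive systems on $\Law$ with weights in $\{0,1\}$ and a single duplicating rule.
\end{proposition}
\begin{proof}
Given a two-counter machine $M$, use states of arity four that carry the two counters and two inert arguments. Take linear rules of weight $0$ that simulate $M$ on the counters, with no clock and no timeouts, together with
\[
\sym a\rul1\sym 0,\qquad \sym F(x)\rul0q_0(\sym 0,\sym 0,x,x),\qquad q_h(y,z,w,w')\rul0\sym 0 .
\]
This system is orthogonal. If $M$ halts, both copies of $x$ are erasable, and Theorem~\ref{thm:orth} gives confluence. If $M$ does not halt, no reduction from $q_0(\sym 0,\sym 0,\sym a,\sym a)$ erases an inert argument. The peak $q_0(\sym 0,\sym 0,\sym a,\sym a)\leftarrow\sym F(\sym a)\to\sym F(\sym 0)$ then has weight $1$, while all its valleys have weight $2$.
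\end{proof}

\section{CONCLUSION, RELATED, AND FUTURE WORK}
\label{sec:conclusion}

We have removed linearity and balance from the quantitative critical pair theorem. For terminating systems, critical peaks and probe peaks characterise stable confluence, and with rational data the criterion is decidable. Over a fixed signature no decidable characterisation exists.

For non-terminating orthogonal systems our results are less complete. Eventual tameness is sufficient in general, but we have proved a converse only in the non-expansive case and under the side condition of Theorem~\ref{thm:orthexact}. With arbitrary grades, different copies of a variable may become cheap at different moments, and Lemma~\ref{lem:repair} does not exploit this. We leave an exact criterion for that case open. Another natural task is a completion procedure that treats probe peaks alongside critical ones.

\paragraph{Related Work}
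The framework, the quantitative Newman's Lemma, and the theorems that we strengthen are due to Gavazzo and Di Florio \cite{GD22,GD23}. They also observed that non-linear rules can break quantitative confluence in the absence of critical pairs. Later work in this framework studies unification \cite{EK}, narrowing \cite{ALEK}, and quantitative rewriting logic \cite{DEEFK}. To our knowledge, it contains neither an exact critical pair criterion nor results on deciding confluence of terminating systems.

Overlaps below variables are known to matter in other settings. Levy and Agust\'i \cite{LA} use extended critical pairs, which involve arbitrary contexts, for rewriting with inclusions. Lucas, V\'itores, and Guti\'errez \cite{LVG} add pairs coming from variable overlaps to the analysis of context-sensitive rewriting. Probe peaks follow the same idea, with the probe playing the role of a context variable. In traditional rewriting, confluence is always preserved by signature extensions, by Toyama's theorem \cite{Toyama}. Theorem~\ref{thm:undec} is closer in spirit to the undecidability of ground confluence for terminating systems, proved by Kapur, Narendran, and Otto \cite{KNO}, and bounding a machine by a clock to ensure termination is a standard device. The residual theory used in Section~\ref{sec:orth} is that of Huet and L\'evy \cite{HL}.

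\end{document}
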